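\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SU}{\mathit{SU}}

\title{Dehn filling, taut foliations and {\itshape SU}(2)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $N$ be a hyperbolic $3$-manifold with any number of cusps. We show that, away from finitely many slopes, a Dehn filling of $N$ has a taut foliation whenever the order of its first homology is small compared with the product of the lengths of the filling slopes. A second criterion applies near the excluded slopes. When the homology is cyclic of prime-power order, the fundamental groups of these fillings have non-cyclic representations in $\SU(2)$.
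\end{abstract}

\section{Introduction}

Let $N$ be a compact oriented $3$-manifold whose interior is hyperbolic of finite volume. Its boundary tori $T_1,\dots,T_k$ inherit flat metrics from a choice of disjoint cusp neighborhoods, so each slope $s_i$ on $T_i$ has a length $|s_i|$. We write $N(s)$ for the Dehn filling along $s=(s_1,\dots,s_k)$. All foliations are co-oriented.

\begin{thm}\label{thm:main}
There are a finite set $E$ of slopes on $\partial N$, a constant $c_0>0$, and for each $\delta>0$ a constant $c(\delta)>0$, such that a rational homology sphere $Y=N(s)$ has a taut foliation in each of the following cases.
\begin{enumerate}
\item[(a)] Each $s_i$ makes an angle at least $\delta$ with the slopes of $E$ on $T_i$, and
\[ |H_1(Y)|\le c(\delta)\,|s_1|\cdots|s_k|. \]
\item[(b)] For each $i$, the $i$-th core curve has order at most $c_0|s_i|$ in $H_1(Y)$; and either $H_1(N)$ is torsion-free or $|H_1(Y)|$ is square-free.
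\end{enumerate}
\end{thm}

\begin{cor}\label{cor:su2}
In either case $Y$ is not a Heegaard Floer L-space. If moreover $H_1(Y)$ is trivial or cyclic of prime-power order, there is a homomorphism $\pi_1(Y)\to\SU(2)$ with non-cyclic image.
\end{cor}

The model for these statements is the theorem of Kronheimer and Mrowka \cite{KM-SU2}, that $p/q$-surgery on a non-trivial knot in $S^3$ has a non-cyclic $\SU(2)$ representation if $|p/q|\le2$. There $|H_1|=|p|$ and $|s|$ is comparable to $|p|+|q|$, so the hypothesis bounds the ratio $|H_1|/|s|$. Theorem~\ref{thm:main} shows that a bound of this kind, with an inexplicit constant, produces a taut foliation on the filled manifold itself, and that it does so for links. For a hyperbolic link in a homology sphere, case (a) covers a non-empty open set of multi-slopes if each component links some other. Case (b) does so if all the linking numbers vanish.

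The L-space conjecture \cite{BGW,Juhasz} predicts that an irreducible rational homology sphere has a taut foliation unless it is an L-space. Theorem~\ref{thm:main} gives:

\begin{cor}\label{cor:volume}
Let $V>0$ and let $h$ be square-free. All but finitely many closed oriented hyperbolic $3$-manifolds with volume at most $V$ and $|H_1|=h$ have taut foliations.
\end{cor}

This is false for $h=25$; see section~\ref{sec:remarks}. The case $h=1$ bears on the conjecture that every homology sphere other than $S^3$ has a non-trivial $\SU(2)$ representation \cite[Problem 3.105(A)]{Kirby}, which is known in the non-hyperbolic case (see \cite{LPZ}). We do not prove either conjecture in general.

Open sets of foliated fillings were found for knots in $S^3$ by Li and Roberts \cite{LR}, building on \cite{Gabai3}, and for fibered manifolds by Roberts \cite{Roberts} and Kalelkar and Roberts \cite{KaR}. Massoni \cite{Massoni} treats links that are transverse to a given taut foliation of a closed manifold. For particular families of links, and for foliations transverse to a fixed flow, see \cite{SZ,Nie,MZ}. Here no fibration, flow or initial foliation is assumed.

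The proof has two parts. When the boundary of a norm-minimizing surface is long, we find many disjoint handles in the product part of its complement, and use them to tilt the boundary slopes. The estimate is uniform in the homology class (Proposition~\ref{prop:long}). This leaves the case that the cores have zero linking numbers. There we run Gabai's construction \cite{Gabai1} with control on the sign of the boundary holonomy (Proposition~\ref{prop:signs}), and then perturb. Several of the local devices are borrowed. Spinning and the use of commutators are Gabai's, and shearing along arcs is Roberts's. Attracting holonomy is used much as in \cite{ET,KR}, and section~\ref{sec:cyclic} is in the spirit of Delman and Roberts \cite{DR}. The growth estimate in Lemma~\ref{lem:genus} is a combinatorial form of Plante's \cite{Plante}.

\section{Sutured manifolds and holonomy}

Our foliations are topological. Each comes with a transverse one-dimensional foliation, whose leaves we call vertical. A foliation of a closed manifold is taut if every leaf meets a closed transversal. By \cite{Calegari,CKR}, such a foliation can be isotoped to have smooth leaves and to be taut in all the usual senses.

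For an increasing homeomorphism $f$ of an interval, we write $f\ge1$ if $f(t)\ge t$ everywhere, and $f>1$ if $f(t)>t$ at all interior points. Any two homeomorphisms with $f>1$ are conjugate.

Let $\Sigma$ be a compact connected oriented surface. Suppose that each boundary circle is either \emph{free}, or \emph{prescribed} (it is given a homeomorphism of $I=[0,1]$), or \emph{marked} (it is given an orientation, its \emph{arrow}). A marked circle is \emph{positive} if its arrow is the boundary orientation, and \emph{negative} otherwise. We call $\Sigma$ \emph{flexible} if it has a free circle, or positive genus, or marked circles of both signs. Otherwise it is \emph{stiff}.

\begin{lem}\label{lem:bundle}
If $\Sigma$ is flexible, there is a foliated $I$-bundle over $\Sigma$ with the prescribed holonomies, and with holonomy $>1$ along every arrow. If no circle is free, we may arrange that every leaf accumulates on $\Sigma\times\partial I$.
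\end{lem}

\begin{proof}
We have to satisfy the single relation in the standard presentation of $\pi_1\Sigma$. A free circle does this at once. Otherwise, note that any $f$ can be written $ba^{-1}$ with $a,b>1$, by taking $a$ greater than both $1$ and $f^{-1}$. We can use $a$ and $b$ on two marked circles of opposite signs. Alternatively we can write $b=kak^{-1}$ and use $a$ and $k$ on a handle. Since $a>1$, the last assertion follows.
\end{proof}

We use sutured manifolds as in \cite{Gabai1}, and call each component of $\gamma$ a suture. In every sutured manifold $Q$ that we consider, $R(Q)=R_+\cup R_-$ has no closed components, and every closed surface in $Q$ separates. A decomposing surface $S$ is \emph{conditioned} if its intersections with each suture are coherently oriented (core circles of an annular suture being oriented as the suture is), and no non-empty collection of closed curves of $\partial S\cap R(Q)$ is zero in $H_1(R,\partial R)$. We need the following results of Gabai and Scharlemann.

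\begin{itemize}
\item[(S1)] If $Q$ is taut, every non-zero class in $H^1(Q;\Z)$ is dual to a conditioned surface giving a taut decomposition \cite[Theorem 2.6]{Sch}. Each component of this surface also gives a taut decomposition. So does any product disk or incompressible product annulus \cite[sections 3 and 4]{Sch}.
\item[(S2)] Call a taut $Q$ \emph{reduced} if all its product disks are boundary-parallel. Any taut $Q$ becomes reduced after finitely many decompositions along product disks that are not boundary-parallel. Connected reduced sutured manifolds have a complexity, with values in a well-ordered set, which has this property: if one of them is decomposed tautly along a connected non-separating conditioned surface, then the result can be reduced so that every component has smaller complexity (\cite[section 4]{Gabai1}, \cite[section 4]{Sch}).
\end{itemize}

\begin{defn}
A \emph{marking} of $Q$ is a choice of an oriented core curve, or arrow, on some of the annular sutures, and of an oriented slope on each toral suture. The remaining sutures are \emph{free}. A \emph{positive planar surface} is a connected embedded oriented planar surface whose oriented boundary is a non-empty union of parallel copies of arrows.

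A foliation of $Q$ is \emph{adapted} to the marking if it is tangent to $R(Q)$, restricts to a suspension on each suture, and satisfies two conditions:
\begin{enumerate}
\item the holonomy along each arrow is $\ge1$ (on a torus, this means that the return map has a lift which is $\ge1$ and has a fixed point);
\item only finitely many minimal sets miss the free sutures, and each of these is a compact leaf with non-empty boundary.
\end{enumerate}
\end{defn}

Every leaf of an adapted foliation meets a suture, because its closure contains a minimal set that does.

\begin{prop}\label{prop:signs}
Let $Q$ be a taut sutured manifold without toral sutures. If a marking of $Q$ admits no positive planar surface, then $Q$ has an adapted foliation.
\end{prop}

We first follow a marking through one step of Gabai's construction. The sign convention for Poincar\'e duality in the next lemma is fixed in its proof.

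\begin{lem}\label{lem:reglue}
Let $Q$ be marked, with no positive planar surface, and let $Q'$ be obtained by decomposing along $S$. Suppose that $S$ is either
\begin{enumerate}
\item[(i)] a conditioned surface without closed components, whose dual class $y$ is $\ge0$ on all arrows and is zero on the arrows of toral sutures; or
\item[(ii)] an oriented incompressible product annulus.
\end{enumerate}
Then $Q'$ has a marking with no positive planar surface, such that each adapted foliation of $Q'$ extends to an adapted foliation of $Q$.
\end{lem}

\begin{proof}
A marked suture that is not crossed by $\partial S$ is cut into parallel sutures of $Q'$, which keep its arrow. A positive planar surface for this marking of $Q'$ would be one for $Q$. We may add further arrows below.

Given a foliation of $Q'$, glue the two copies of $S$ together. Over each component $R$ of $R_+(Q)$ that meets $\partial S$, the boundary is now a staircase. Its \emph{treads} are the components of $R\setminus\partial S$, and they are tangent to the foliation. Along each component of $\partial S\cap R$ stands a transverse \emph{riser}, which is part of a suture of $Q'$ and has a tread at its foot and a tread at its head. A \emph{layer} over a tread $X$ is a foliated $I$-bundle over $X$, attached along $X$ and along the risers at whose foot $X$ lies. We treat $R_-$ symmetrically. There are two kinds of staircase.

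\smallskip\noindent\emph{First kind: every tread lies at the head of some riser and at the foot of some riser.} This holds in case (i), by the definition of a conditioned surface. It also holds in case (ii) if $\partial S\cap R$ is non-separating. A circle of $\partial X$ that contains the head of a riser places no condition on the layer, so it counts as free. Lemma~\ref{lem:bundle} therefore gives a layer over every tread, with holonomy $\ge1$ along the arrows. The result is a staircase of the same shape. We repeat this infinitely often and add $R$ as a limit leaf. Every leaf that meets these layers accumulates on $R$.

A suture crossed by $\partial S$ is crossed coherently, so its interior is now a union of spirals. Its holonomy has no interior fixed point, and the direction depends only on the sign of $y$ on the core. We choose the sign convention so that the holonomy is $>1$ where $y>0$.

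\smallskip\noindent\emph{Second kind: we are in case (ii) and $\partial S\cap R$ separates $R$.} One layer over the lower tread $X$ makes the boundary tangent. If $X$ is flexible, we use Lemma~\ref{lem:bundle}. If $X$ is stiff, then it is planar and its other boundary circles are marked, all with one sign. There is at least one of them, since $S$ is incompressible. In this case we mark the riser, with the arrow homologous in $X$ to the sum of the others. This creates no positive planar surface in $Q'$, since such a surface could be completed to one in $Q$ by parallel copies of $X$ lying in the layer. The holonomy on the riser is now $\ge1$. We give the layer the same holonomy on one marked circle, and trivial holonomy on the rest.

\smallskip
Condition 1 is clear. For condition 2, let $Z$ be a minimal set that misses the free sutures and is not a component of $R(Q)$. Then $Z$ misses all layers of the first kind, and the interiors of the flexible layers of the second kind. If $Z$ contains a component of $R(Q')$, it is the compact leaf through that component. Otherwise $Z$ misses the free sutures of $Q'$, since each of these either lies in a free suture of $Q$ or leads into one of those layers. Then $Z$ contains one of the finitely many compact leaves of $Q'$ in condition 2. That leaf is completed to a compact leaf by copies of stiff treads, and this compact leaf is $Z$.
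\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:signs}]
Call $Q$ \emph{good} if the proposition holds for all its markings. A product $\Sigma\times I$ is good by Lemma~\ref{lem:bundle}, since a stiff $\Sigma$ would be a positive planar surface for one of its orientations.

Suppose that $Q$ is connected and not a product, and that it becomes a good manifold $Q_D$ on decomposing along a product disk $D$ that is not boundary-parallel. A neighborhood of $D$ and the sutures it meets is a product $(\text{pair of pants})\times I$, with complement $Q_D$. Its frontier consists of one or two product annuli. They are incompressible, since otherwise $Q_D$ would have a ball component, and then $D$ would be boundary-parallel or $Q$ a product. So $Q$ is good, by case (ii) of Lemma~\ref{lem:reglue}.

We can therefore use induction on the complexity in (S2). Let $Q$ be connected, reduced and not a ball, so that $H^1(Q;\Q)\ne0$. We claim that some non-zero $y\in H^1(Q;\Q)$ is $\ge0$ on all arrows. Given this, (S1) provides a connected non-separating conditioned surface as in case (i), and the induction is complete.

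Suppose the claim fails. Then the arrows $a$ span $H_1(Q;\Q)$, and by linear programming duality there is a relation $\sum m_aa=0$ with every $m_a>0$. Attach $2$-handles along the arrows. The result has $b_1=0$, so its boundary consists of spheres $P$, and these span its rational second homology. The relation gives a class $\sum c_P[P]$ that meets the cocore of $a$ with intersection number $m_a$. Among the spheres that meet a cocore, take one with $c_P$ largest. All cocores meet this sphere with the same sign. So its intersection with $Q$, suitably oriented, is a positive planar surface, contrary to hypothesis.
\end{proof}

\section{Fillings with zero linking numbers}

This section proves the following.

\begin{prop}\label{prop:split}
Suppose that $b_1(N)=k$, and that each $T_i$ contains a slope $\lambda_i$ which is zero in $H_1(N;\Z)$. Then there is $c>0$ such that $N(s)$ has a taut foliation whenever $0<|s_i\cdot\lambda_i|\le c|s_i|$ for all $i$.
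\end{prop}

\subsection{Planar surfaces}

Let $\phi_i$ be the class of a surface with boundary $\lambda_i$. These classes form a basis of $H_2(N,\partial N)=H^1(N)$. The Thurston norm $x$ is a maximum of finitely many integral linear forms \cite{Thurston-norm}. Let $w$ be one of them that equals $x$ on an open cone. Counting boundary circles shows that $x(\sum m_i\phi_i)\equiv\sum m_i$ mod $2$, so every $w_i=w(\phi_i)$ is odd. Orient each $\lambda_i$ so that $w_i\ge1$, and take it as the arrow on $T_i$.

\emph{Then $N$ contains no positive planar surface.} Indeed, one with $d$ boundary circles would have $d\le w\le x\le\max(d-2,0)$.

For $J\subset\{1,\dots,k\}$, a \emph{$j$-surface over $J$} is an embedded connected oriented planar surface whose boundary consists of one negative circle, on $T_j$, and at least two positive circles, all on tori indexed by $J$. We distinguish two cases.

\begin{itemize}
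\item \emph{The cyclic case:} there is a non-empty $J$ such that every $j\in J$ has a $j$-surface over $J$.
\item \emph{The ordered case:} there is no such $J$. Choosing the last index first, we can then number the tori so that no $j$ has a $j$-surface over $\{1,\dots,j\}$.
\end{itemize}

\subsection{The cyclic case}\label{sec:cyclic}

\begin{lem}\label{lem:disjoint}
After shrinking $J$, we can choose disjoint $j$-surfaces $P_j$ over $J$, for $j\in J$, with these properties. Their union $F$ is norm-minimizing. The graph with an edge $i\to j$ for each positive circle of $P_i$ on $T_j$ is strongly connected.
\end{lem}

\begin{proof}
Suppose some of the surfaces are already disjoint, with union $U$, and let $P$ be the next one, a $j$-surface. We may assume that $P\cap U$ consists of circles. Each circle cuts off subsurfaces $D\subset P$ and $D'\subset U$ that contain no negative circle. Choose it with $D'$ innermost, so that $D\cup D'$ is embedded. Since there is no positive planar surface, either $D$ and $D'$ are both disks, or both contain positive circles and they induce the same orientation on their common boundary.

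Replace $D$ by a parallel copy of $D'$. The result meets $U$ in fewer circles, and is a $j$-surface unless it is an annulus. If it is an annulus, both its ends lie on $T_j$, because $N$ is hyperbolic. In that event, $D$ together with a reversed parallel copy of $D'$ is a $j$-surface meeting $U$ in fewer circles. So the surfaces can be made disjoint.

Now replace $J$ by a strongly connected component of the graph that has no outgoing edges. The inequality $w(P_i)\le-\chi(P_i)$ reads
\[ \sum_{i\to j}(w_j-1)\le w_i-1 . \]
Hence $w_j$ is constant on $J$. As the sum has at least two terms, the constant is $1$. Thus $w(F)=-\chi(F)$, and $F$ is norm-minimizing.
\end{proof}

Let $N'$ be obtained by filling the tori not indexed by $J$. Since $|s_i|\ge1/c$, it is hyperbolic for small $c$. Also $F$ remains norm-minimizing in $N'$. To see this, take a minimizer that meets the new cores in the least number $t$ of points. Its intersection with $N$ is essential and has $|\chi|\le|\chi(F)|+t$. By \cite[Theorem 5.1]{Agol}, the total length of its boundary on any one torus is at most $6(|\chi(F)|+t)$. For small $c$ this forces $t=0$.

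Let $G$ be the complement in $N'$ of a thickening $F\times I$. An annulus of $G\cap\partial N'$ that lies between two positive circles is declared a suture. On each torus, one of the two annuli next to the negative circle belongs to $R_+$, and the other to $R_-$. Each of $R_\pm$ represents $[F]$ in $N'$, has Euler characteristic $\chi(F)$, and has only components with $\chi<0$. So $G$ is taut, and $R_\pm$ has no closed components. Foliate $G$ by Proposition~\ref{prop:signs}, with all sutures free. By adding a foliated $I$-bundle over $R_+$, we make the holonomy on every suture non-trivial.

The filling solid torus $V_j$, for $j\in J$, now has two tangent annuli and two sutures on its boundary, all of slope $\lambda_j$. The first suture is the negative end of $P_j\times I$. The second is a stack of positive ends of the various $P_i\times I$, separated by sutures of $G$.

Suppose we are given homeomorphisms $u_i$ of $I$. Each has roots of every order that are conjugate to it. So we can foliate $P_i\times I$ with holonomy conjugate to $u_i$ along every arrow. The two sutures of $V_j$ then have conjugate holonomy, provided that
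\begin{equation}\label{eq:self}
u_j=u_{i_1}*f_1*u_{i_2}*\dots*f_{r-1}*u_{i_r}.
\end{equation}
Here $i_1,\dots,i_r$ list the edges into $j$, the $f$'s are the holonomies of $G$, and $*$ denotes concatenation on equal subintervals.

There are more edges than vertices, so $r\ge2$ for some $j$. By strong connectivity, every backward path of length $|J|$ passes through such a $j$. Hence the $|J|$-th iterate of the substitution \eqref{eq:self} is a contraction for the complete metric $\|u-v\|_\infty+\|u^{-1}-v^{-1}\|_\infty$. So \eqref{eq:self} has a solution. Each $u_j$ in it contains a copy of some $f$, and so is non-trivial.

Write $u_j$, up to conjugacy, as $u'*\tau*u''$, where $\tau$ has no interior fixed point and the outer factors may be absent. Since $s_j\ne\lambda_j$, the solid torus $V_j$ carries Gabai's stack of chairs: a foliation by meridian disks that spiral onto the tangent annuli, in either direction we choose. This has holonomy conjugate to $\tau$ on both sutures. Add foliated $I$-bundles with holonomy $u'$ and $u''$ over the two tangent annuli. All the pieces now fit together to foliate $N(s)$.

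A closed leaf would be a union of compact leaves of the pieces, none of them a disk and at least one of them a copy of some $P_j$. So it would have $\chi<0$. But a closed leaf in a rational homology sphere has $\chi=0$, as one sees by evaluating the Euler class. There are therefore no closed leaves, and the foliation is taut.

\subsection{The ordered case}

Fix signs $\sigma_j=\pm1$, and choose a curve $\mu_j\subset T_j$ with $\sigma_j\phi_j(\mu_j)=1$. It is enough to realize all multi-slopes $(\lambda_j+r_j\mu_j)$ with $r_j$ small, positive and rational.

Regard $Q_0=N$ as a sutured manifold with toral sutures. For $j=1,\dots,k$, apply (S1) to the restriction of $\sigma_j\phi_j$ to $Q_{j-1}$. The resulting surface meets $T_j$ in one circle $x_j$, misses the later tori, and crosses no marked suture. Let $S_j$ be its component containing $x_j$, and decompose along $S_j$ to get $Q_j$. Proposition~\ref{prop:signs} applies to $Q_k$, and Lemma~\ref{lem:reglue} then gives an adapted foliation of $N$. We take the vertical curves on $T_j$ to be copies of $\mu_j$. Let $g_j\ge1$ be the lifted return map, in the direction of the arrow.

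Let $L_j$ be the leaf through $x_j$. If $\partial S_j\subset\partial N$, then $L_j=S_j$, and its other boundary circles lie on earlier tori. Otherwise $\partial S_j$ meets $R(Q_{j-1})$ or an earlier riser, so $L_j$ spirals onto a component of $R(Q_i)$ for some $i<j$. Each such component lies in one of $L_1,\dots,L_i$, since it is either unchanged from $R(Q_{i-1})$ or contains a copy of $S_i$. So a non-compact $L_j$ meets an earlier torus.

\paragraph{Two moves.}
A \emph{strip} is an embedded rectangle $\alpha\times J$ in which the arcs $\alpha\times\{t\}$ lie in leaves and the copies of $J$ are vertical. Every embedded arc in a leaf lies in a strip. A \emph{trap} is a vertical annulus in the interior of $N$ whose return map $f$ carries an interval $[a,b]$ into its interior.

\emph{Move 1.} Cut along a strip with both ends on $\partial N$, and reglue by a homeomorphism $h$ of $J$. Measured along the boundary orientation of the leaves, this inserts $h$ in the holonomy at one end and $h^{-1}$ at the other. If $h$ is close to the identity, the foliation changes by a $C^0$-small amount. Any given finite set of traps and slightly shrunken strips then persists.

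\emph{Move 2.} Take a strip that runs from $\partial N$ to one side of a trap, and reglue along it by $h$. The return map seen from that side becomes $h^{\pm1}f$. If this is conjugate to $f$, by a homeomorphism that is the identity near $a$ and $b$, we can cut and reglue along the trap to recover a foliation. On $\partial N$ the only effect is to insert $h$. The conjugacy exists in two situations.
\begin{enumerate}
\item[(a)] The interval $J$ misses the fixed set of $f$, and $h$ is any homeomorphism close to the identity. The fixed set and the direction of motion are then unchanged.
\item[(b)] The interior of $J$ contains the fixed set, and $h>1$ is suitably chosen. If the exponent is $+1$, let $hf$ have a small copy of the dynamics between the extreme fixed points of $f$, placed in $J$ to the right of those fixed points, and let it move all other points towards this copy. The exponent $-1$ is symmetric.
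\end{enumerate}
In each move, every leaf passing through a point moved by the regluing continues along the strip to $\partial N$.

\paragraph{Step 1: the compact leaves.}
We perform one move at each compact leaf, with small disjoint supports. We also keep for each $j$ a \emph{guide}: an arc in a leaf, running from the closed curve $x_j$ either to an earlier torus or to a non-fixed point of a trap. The supports will miss the guides, their traps and the curves $x_j$. If $L_j$ is non-compact, choose the guide in $L_j$ now.

Let $L$ be a compact leaf. Consider its boundary circles, leaving out $x_j$ if $L=L_j$. If both signs occur, join two circles of opposite sign by an arc and apply Move 1, so that both insertions are $>1$ along the arrows. If $L=L_j$, take as guide a disjoint arc in $L$ from $x_j$ to another boundary circle.

Otherwise \emph{$L$ has positive genus}. For if it were planar, it would be, with one of its orientations, a positive planar surface, or an annulus joining distinct tori, or a $j$-surface over $\{1,\dots,j\}$.

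In this case the holonomy of $L$ is non-trivial on each side, since there are only finitely many compact leaves. Some non-separating simple loop $c$ has non-trivial holonomy on both sides. Indeed, such loops generate $\pi_1L$, so one of them, $a$, is non-trivial above. If $a$ is trivial below, some simple loop $b$ meeting $a$ once is non-trivial below, and then $b$ or $ab$ will do.

Replace $L$ by a foliated $I$-bundle, as follows. The holonomy $f$ along $c$ is a diffeomorphism with hyperbolic fixed points, including an attracting one in the interior. Its direction near the ends of $I$ is chosen so that $c$, suitably oriented, has arbitrarily thin traps about each of the two end leaves. The holonomies along the arrows are $C^1$-close to the identity and are $>1$, with one exception. If $L=L_j$, the holonomy on $T_j$ is $\ge1$ with a single interior fixed point, close to the attracting point of $f$ but distinct from it. The product of $f$ with the boundary holonomies is conjugate to $f$, so these data do define a representation of $\pi_1L$.

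The only minimal sets in this bundle are the two end leaves. Apply Move 2(b) at each of them. If $L=L_j$, redefine $x_j$ to be the new closed curve, and let its guide run to a trap about the attracting point.

We still have $g_j\ge1$. Moreover, \emph{every leaf now has a non-closed boundary component.} The leaves without one form a closed saturated set. This set misses the points moved by the regluings, because the leaves through those points have been pushed strictly upward on $\partial N$. So it was already saturated before the moves. If it were non-empty, it would contain one of the compact leaves at which a move was made, which is impossible.

\paragraph{Step 2: the other closed curves.}
Choose a strip about each guide, and let $J_j\subset T_j$ be a smaller interval about $x_j$ in its initial end. The closed leaves of $\partial N$ that miss the interiors of the $J_j$ form a compact set. By Step 1, there are finitely many strips whose initial ends cross all these closed leaves but miss the $x_j$, and whose far ends meet no closed leaf.

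Apply Move 1 along each strip in turn, inserting $h>1$ along the arrow at the initial end. A leaf of $\partial N$ that crosses a far end rises by a definite amount in that circuit. So if the $h$'s are close enough to the identity, such leaves still rise, while the other leaves are only pushed upward. The guides and traps persist. Now $g_j\ge1$ has fixed points, and they all lie in the interior of $J_j$.

\paragraph{Step 3: closing up.}

\begin{lem}\label{lem:close}
Let $g\ge1$ be a lift to $\R$ of a homeomorphism of $\R/\Z$. Suppose its fixed set is non-empty and lies in the interior of $J+\Z$, for an interval $J$ of length less than $1$. For every $\eta>0$ there is $\epsilon>0$ with the following property. If $g^*$ is a lift within $\epsilon$ of $g$, and $0<r<\epsilon$, then $hg^*$ is conjugate to translation by $r$ for some lift $h$ that is supported in $J+\Z$ and within $\eta$ of the identity.
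\end{lem}

\begin{proof}
Choose a fixed point $t$, and a small $h_0$ supported in $J+\Z$ such that $h_0g\ge1$ fixes only $t+\Z$. Take $a<t<b$ very close to $t$, and put $g_1=h_0g^*$. For small $\epsilon$ we have $g_1(a)<t$, and $g_1$ moves every point of $[b,a+1]$ up by a definite amount. So there is an increasing homeomorphism $\theta$ from $[b,g_1(a)+1]$ to an interval of length at most $mr$, with $\theta g_1=\theta+r$ on $[b,a+1]$. Here $m$ is independent of $g^*$ and $r$.

When $mr<1$, extend $\theta$ to a lift of a circle homeomorphism. The map $g'=\theta^{-1}(\theta+r)$ agrees with $g_1$ on $[b,a+1]$. So $g'g_1^{-1}$ is supported in the translates of the short interval $[g_1(a),g_1(b)]$, and we take $h=g'g_1^{-1}h_0$.
\end{proof}

Choose $\eta_j$, and with it $\epsilon_j$, in the order $j=1,\dots,k$. We take $\eta_j$ so small that moves of this size along the $j$-th guide preserve all guides and traps, and change each earlier $g_i$ by less than $\epsilon_i/k$. Let $0<r_j<\epsilon_j$ be rational.

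First treat the indices whose guides end on earlier tori, in decreasing order, using Move 1 and the $h$ of Lemma~\ref{lem:close}. Then treat the remaining indices by Move 2(a); their guides and traps are disjoint. Now each $T_j$ is foliated by circles of slope $\lambda_j+r_j\mu_j$, and every leaf meets $\partial N$. Cap off the circles with meridian disks. Every leaf then meets one of the cores, which are closed transversals. This proves Proposition~\ref{prop:split}. \qed

\section{Proof of the theorem}

\subsection{A growth argument}

\begin{prop}\label{prop:long}
There is a constant $C$, depending only on $N$, with the following property. Let $Y=N(s)$ be a rational homology sphere with all $|s_i|\ge C$, and let $\phi\in H^1(N;\Z)$ be non-zero. Suppose that, for each $i$ with $\phi(s_i)\ne0$, we have $|s_i|\ge C|\phi(s_i)|$ and the slope on $T_i$ killed by $\phi$ has length at least $C$. Then $Y$ has a taut foliation.
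\end{prop}

In this subsection, ``bounded'' means bounded in terms of $N$ alone. Let $M$ be obtained from $N$ by filling the tori with $\phi(s_j)=0$. It has non-empty boundary, and it is hyperbolic if $C$ is large. Let $F\subset M$ be a norm-minimizing surface dual to $\phi$, with no closed components and with coherently oriented boundary on each torus. Isotope $F$ to meet the cores of the filled tori minimally. Then $F\cap N$ is essential, and all its boundary slopes have length at least $C$.

Decompose $N$ into truncated convex ideal polyhedra \cite{EP}. Give each interior edge of a polyhedron its exterior dihedral angle, and give each edge on $\partial N$ the angle $\pi/2$. We use the theory of combinatorial area of Casson and Lackenby, in the form given in \cite[section 2]{FG}. It says two things.
\begin{itemize}
\item We can isotope $F\cap N$ to be normal. It then meets the faces in arcs, none of which joins an edge to itself, or joins an edge on $\partial N$ to an adjacent interior edge.
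\item Each resulting curve on the boundary of a polyhedron crosses edges of total angle at least $2\pi$. Equality holds only for the \emph{flat} curves, which encircle a single truncated vertex or a single interior edge.
\end{itemize}

Let $\Gamma\subset F\cap N$ be the graph formed by the normal arcs, including those on $\partial N$. It has bounded valence.

\begin{lem}\label{lem:genus}
If $C$ is large, there is a bounded $\rho$ such that, for each vertex $v\in\partial F$, the ball of radius $\rho$ about $v$ in $\Gamma$ has a regular neighborhood in $F\cap N$ of positive genus.
\end{lem}

\begin{proof}
Number the vertices of $\Gamma$ consecutively along each edge of the decomposition. The arcs of one type join the vertex $i$ on one edge to the vertex $\pm i+n$ on another, where the sign and $n$ depend only on the type. The number of types is bounded. So the ball $B_r$ of radius $r$ has at most $a(2r+1)^b$ vertices, with $a$ and $b$ bounded. Given $\eta>0$, there is therefore an $r$, bounded in terms of $\eta$, such that the number $e$ of arcs leaving $B=B_r$ is at most $\eta|B|$.

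Let $X$ be a regular neighborhood of the subgraph spanned by $B$, and let $g$ be its genus. At a vertex of valence $d$, the angles of the curves passing through it sum to $\pi(d-2)$. If $\Theta$ is the total of these angles over $B$, then
\[ -2\pi\chi(X)=\Theta-\pi e. \]
A boundary circle of $X$ either follows a whole curve in a polyhedron, or follows a whole boundary component of $F\cap N$, or passes one of the $e$ outgoing arcs. Let $m$ be the number of the first sort. The number of the second sort is $O(|B|/C)$. Therefore
\begin{equation}\label{eq:genus}
2\pi(2g-2)\ge(\Theta-2\pi m)-O(|B|/C)-O(e).
\end{equation}

A non-flat curve has total angle exceeding $2\pi$ by a definite multiple of its number of vertices. So $\Theta-2\pi m$ is at least a definite multiple of the number of vertices of $B$ that lie on non-flat curves.

We claim that every vertex of $B$ is within a bounded distance of a non-flat curve. By normality, any curve lying between a flat curve and the vertex or edge it encircles is a parallel flat curve. So two flat curves sharing an arc have the same depth, meaning the number of such parallel curves. A connected set of vertices that lie only on flat curves therefore has bounded size. It cannot be the whole component of $\Gamma$ containing $v$, because that component contains a long boundary curve. This proves the claim.

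It follows that $\Theta-2\pi m\ge c_1|B|-O(e)$, with $c_1>0$ depending only on $N$. For small $\eta$ and large $C$, the right side of \eqref{eq:genus} is positive.
\end{proof}

For each vertex $v\in\partial F$ we can thus choose a \emph{handle} $\Sigma_v\subset F$, in the neighborhood of the ball $B_\rho(v)$. By this we mean a once-punctured torus that meets $\partial N$ only in a short arc about $v$.

Thicken $F$ to $F\times[0,1]$, with $F\times\{1\}$ on the positive side. The complement $M'$ is a taut sutured manifold. All but a bounded number of normal arcs have a parallel arc next to them on the positive side. So for all but a bounded number of vertices $v$, every arc of $B_\rho(v)$ has such a neighbor. Call these vertices \emph{usable}. For usable $v$, the rectangles between the parallel arcs fit together, and give a map $\Sigma_v\times I\to M'$ that starts on $F\times\{1\}$ and embeds each end.

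\emph{The far end lies on $F\times\{0\}$, and so this product is embedded.} Suppose instead that it lay on $F\times\{1\}$. The vertical arc at $v$ lies in a suture and has both ends on one side, so it is homotopic into $\partial F\times\{1\}$. Since $F\times\{1\}$ is incompressible in $M'$, corresponding loops in the two ends would be homotopic in $F$. But the correspondence reverses the orientation of $F$, and so changes the sign of the intersection number of two loops that meet once. This is a contradiction.

\begin{proof}[Proof of Proposition~\ref{prop:long}]
Let the \emph{footprint} of a usable vertex $v$ be the union of $B_\rho(v)$ and its parallel copy. Each footprint meets at most $\Delta$ others, where $\Delta\ge1$ is bounded. When $C$ is large, we can divide each component of $\partial F$ into an even number of consecutive blocks of bounded length, each containing at least $6\Delta$ usable vertices.

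In a graph of maximal degree $\Delta$, any family of disjoint vertex sets of size at least $6\Delta$ has an independent transversal. This is a standard consequence of the local lemma \cite[section 5.5]{AS}. So we can select one usable vertex from each block, with disjoint footprints. Label the selected vertices alternately A and B along $\partial F$.

To each selected vertex we attach a \emph{box}. For type B it is $\Sigma_v\times[0,1]\subset F\times[0,1]$. For type A it is the product $\Sigma_v\times I\subset M'$, extended at both ends as far as $F\times\{1/2\}$. The boxes have disjoint interiors.

Removing the type A products from $M'$ amounts to decomposing along product disks, so the remainder is taut. Foliate it by Proposition~\ref{prop:signs}, with all sutures free. Give the removed products and $F\times[0,1]$ their product foliations. Each box meets $\partial M$ in a thin vertical rectangle, which we call a \emph{gate}. By Lemma~\ref{lem:bundle}, we can refoliate a box so that the holonomy across its gate is any homeomorphism we please, changing nothing outside the box. However we do this, every leaf meets $\partial M$.

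It remains to choose the holonomies. Let $T$ be a torus of $\partial M$, with filling slope $s$, and let $\ell$ be the slope of $\partial F$ on $T$. Orient $s$ so that $\phi(s)>0$. Then orient $\ell$ so that the Euclidean inner product $\langle\ell,s\rangle$ is non-negative.

The torus is a union of bands of slope $\ell$: the sutures of $M'$, and the lower and upper halves of $\partial F\times[0,1]$. The gates cut these bands into rectangles, each foliated as a product. Form a directed graph with the gates as vertices and the rectangles as edges, directed along $\ell$. Suppose we have a $1$-cycle in this graph with positive integer coefficients. Give each rectangle a transverse measure of full support with that total mass, and make the holonomy across each gate preserve the measures. Then $T$ is foliated by circles, whose slope is that of the cycle.

Giving every edge the coefficient $1$ represents a positive multiple of $\ell$. We get a second cycle by the following rule. From an upper half-band, go forward to the next gate of type A, and leave it in the lower half-band above. Then go forward to the next gate of type B, and leave it in the upper half-band. Each such round crosses $F$ once, and has bounded length because the blocks are bounded. Repeating it, we eventually trace a directed cycle $z$, with
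\[ \phi(z)=n>0,\qquad |z|\le C_1n \]
for a bounded $C_1$. Write $z=(n/\phi(s))\,s+a\ell$ in $H_1(T;\Q)$. If $a\ge0$, then $|z|\ge n|s|/\phi(s)\ge Cn$. So $a<0$, provided that $C>C_1$.

Thus $s$ is a positive rational combination of $z$ and $\ell$, and a multiple of $s$ is represented by a cycle with positive integer coefficients. Make this choice on every torus of $\partial M$, and cap off with meridian disks. Every leaf meets a core, so the foliation is taut.
\end{proof}

\subsection{Concluding the proof}

We may assume that $N$ has a filling which is a rational homology sphere, so $b_1(N)=k$. If $\psi_1,\dots,\psi_k$ is a basis of $H^1(N;\Z)$, then
\begin{equation}\label{eq:order}
|H_1(N(s))|=|\mathrm{Tors}\,H_1(N)|\cdot|\det(\psi_a(s_i))| .
\end{equation}
Let $E$ be the set of slopes of length less than the constant $C$ of Proposition~\ref{prop:long}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
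Suppose the statement fails for some $\delta$. Then there is a sequence of fillings without taut foliations, satisfying the angle condition, for which $|H_1|/\prod|s_i|\to0$. Pass to a subsequence along which each $s_i/|s_i|$ converges to a unit vector $\theta_i$. No $\theta_i$ is parallel to a slope in $E$. By \eqref{eq:order}, there is a non-zero $\psi\in H^1(N;\R)$ that kills every $\theta_i$.

By Dirichlet's theorem, there are arbitrarily large $t$ for which $t\psi$ is arbitrarily close to an integral class $\phi$. If $\psi$ vanishes on $T_i$, so does $\phi$, being integral and small there. On the other tori the kernel of $\phi$ is close to $\theta_i$, so it is not in $E$. We may also suppose that $|\phi(\theta_i)|<1/C$ for every $i$. With this one class $\phi$, Proposition~\ref{prop:long} applies to all late terms of the sequence. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
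Take $c_0\le1/(2C)$. Let $o_i$ be the order of the $i$-th core, so that $|s_i|\ge2Co_i$. Let $\phi_i\in H^1(N;\Z)$ be $o_i$ times linking number with that core. Then $\phi_i(s_i)=o_i$, and $\phi_i(s_j)=0$ for $j\ne i$. The restriction of $\phi_i$ to $T_i$ is dual to $d_i\lambda_i$, for a slope $\lambda_i$ and an integer $1\le d_i\le o_i$. Its restriction to $T_j$ is dual to an integer multiple $e_{ij}s_j$. Since linking is symmetric, $e_{ij}=0$ if and only if $e_{ji}=0$.

If some $|\lambda_i|\ge C$, apply Proposition~\ref{prop:long} to $\phi_i$.

Suppose that all $|\lambda_i|<C$ and some $e_{ij}\ne0$. The restriction of $\phi=\phi_i+\phi_j$ to $T_i$ is dual to $d_i\lambda_i+e_{ji}s_i$. This class has length at least $|s_i|-Co_i\ge Co_i$, and its divisibility divides $\phi(s_i)=o_i$. So the slope killed by $\phi$ has length at least $C$. The same holds on $T_j$, and Proposition~\ref{prop:long} applies again.

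Finally, suppose that all $e_{ij}$ vanish. Then each $\lambda_i$ is torsion in $H_1(N)$, and so is determined by $N$. Let $d$ be the order of the subgroup that the $\lambda_i$ generate. Taking boundaries identifies $H_2(N,\partial N)$ with the lattice of relations among the $\lambda_i$, which has index $d$ in $\Z^k$. So $d$ divides both factors in \eqref{eq:order}, and either hypothesis of (b) gives $d=1$. Since $0<|s_i\cdot\lambda_i|\le o_i\le c_0|s_i|$, Proposition~\ref{prop:split} applies once $c_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:su2}]
The Eliashberg--Thurston approximation theorem holds for $C^0$ foliations \cite{Bowden,KR}. So $Y$ is not an L-space, by \cite{OS}.

The second assertion follows by the method of Kronheimer and Mrowka. The manifold $Y$ separates a closed symplectic $4$-manifold $X$, with $H_1(X)=0$ and with $b^+>0$ on both sides \cite{KM-PP,OS}. The Donaldson invariants of $X$ are non-zero \cite{KM-PP,Sivek}. Blow up once on each side, and use a bundle that is odd on both exceptional spheres, so that neither side carries a flat connection. The invariants are still non-zero.

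Suppose that every $\SU(2)$ representation of $\pi_1(Y)$ has cyclic image. As $H_1(Y)$ is cyclic of prime-power order, these representations are non-degenerate (see \cite[section 4]{BS}). Stretch $X$ along $Y$. For generic metrics, the limiting instantons on both sides are irreducible. They are joined through flat connections whose stabilizers have positive dimension. The dimension count in Donaldson's connected sum theorem \cite{Donaldson} then shows that the invariants vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:volume}]
By the theorem of J\o rgensen and Thurston \cite{Thurston-notes}, an infinite set of exceptions would contain a sequence of fillings of a single $N$, with every $|s_i|\to\infty$. The cores have order at most $h$, so Theorem~\ref{thm:main}(b) applies to the late terms.
\end{proof}

\subsection{Further remarks}\label{sec:remarks}

Greene and Watson \cite{GW} found infinitely many L-spaces with first homology $\Z/25$. Hoffman and Walsh \cite{HW} showed that these are fillings of one hyperbolic manifold, and that they converge to it. So the set $E$ cannot be omitted from case (a), and the hypothesis on torsion cannot be omitted from case (b) or from Corollary~\ref{cor:volume}. That hypothesis is used only to make the $\lambda_i$ null-homologous, which rules out positive planar surfaces by a parity argument. It is not needed when two of the cores have non-zero linking number.

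For $k=1$, Proposition~\ref{prop:split} extends the theorem of Li and Roberts to hyperbolic knots in arbitrary homology spheres. It makes no assumption about the zero-surgery, which may be $S^1\times S^2$.

In Corollary~\ref{cor:su2}, the condition on $H_1(Y)$ serves only to make the cyclic representations non-degenerate. The theorem of \cite{KM-SU2} needs no such condition, and we do not know how to remove it here. Nor do we know how to remove the bound on the volume in Corollary~\ref{cor:volume}. The argument needs a long meridian, hence a short geodesic, and the degree of the polynomial in Lemma~\ref{lem:genus} grows with the number of polyhedra.

\end{document}
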